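\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}

\title{The first Betti number of pseudo-K\"ahler and complex symplectic nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Latorre and Ugarte proved that a pseudo-K\"ahler nilmanifold with invariant complex structure and complex dimension $2\le n\le4$ has $b_1\ge3$, and suggested that this may be a general obstruction. We show that it is not, by constructing an example with $b_1=2$ in complex dimension $27$. In the positive direction we extend their bound to $n\le6$, without using any classification. We also prove $b_1\ge 3$ in every dimension $n\ge2$ for complex symplectic and for strongly Gauduchon nilmanifolds, and we show that a complex symplectic form does not force the complex structure to be nilpotent. The last two results answer questions of Latorre and Ugarte.
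\end{abstract}

\maketitle

\section{Introduction}

A \emph{complex nilmanifold} is a compact quotient $M$ of a simply connected nilpotent Lie group by a lattice, with a complex structure $J$ induced by a left-invariant one. We write $\fg$ for the Lie algebra and $n$ for the complex dimension, and we always assume $n\ge2$. A \emph{pseudo-K\"ahler} structure is a closed non-degenerate real $(1,1)$-form. A \emph{complex symplectic} structure is a closed non-degenerate $(2,0)$-form. The structure $J$ is \emph{nilpotent} if the series
\[
\mathfrak a_0=0,\qquad \mathfrak a_k=\{v\in\fg:\ [v,\fg]+[Jv,\fg]\subseteq\mathfrak a_{k-1}\}
\]
reaches $\fg$.

\subsection*{Previous results}
If $J$ is nilpotent then $b_1(M)\ge3$, by Cordero, Fern\'andez, Gray and Ugarte \cite[Proposition 15]{CFGU}. For $n\le3$ a pseudo-K\"ahler structure forces $J$ to be nilpotent \cite{CFU}, but for $n=4$ it does not \cite{LU1}. Latorre and Ugarte completed the classification of non-nilpotent complex structures in real dimension eight and deduced the following.

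\smallskip
\noindent\textbf{Theorem} \cite[Theorem 5.8]{LU2}. \emph{A pseudo-K\"ahler complex nilmanifold with $n\le4$ has $b_1\ge3$ and is at most $n$-step.}
\smallskip

They remark that this suggests a more general topological obstruction, at least for nilmanifolds. They also prove that for $n\le4$ a complex symplectic structure forces $J$ to be nilpotent \cite[Proposition 5.5]{LU2}, extending \cite{BFLM}, and they ask whether this holds in general. In \cite{LU3} they prove $b_1\geq 3$ for strongly Gauduchon complex nilmanifolds with $n\le4$, and ask whether it holds for all $n$ \cite[Question 4.14]{LU3}. To our knowledge these are the best results on the three problems. For recent structure theory of pseudo-K\"ahler nilpotent Lie algebras, see \cite{BBL}.

\subsection*{New results}
Our main result is that the suggested obstruction fails.

\begin{mainthm}\label{A}
There is a $13$-step complex nilmanifold of complex dimension $27$ with an invariant pseudo-K\"ahler structure and with $b_1=2$.
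\end{mainthm}

The bound does persist beyond the known range, in real dimensions $10$ and $12$.

\begin{mainthm}\label{B}
A pseudo-K\"ahler complex nilmanifold with $n\le6$ has $b_1\ge3$.
\end{mainthm}

For the other two geometries it holds in all dimensions.

\begin{mainthm}\label{Cthm}
A complex nilmanifold that admits a complex symplectic structure, or a strongly Gauduchon metric, has $b_1\ge3$.
\end{mainthm}

\begin{mainthm}\label{D}
For every even $n\ge6$ there is a complex symplectic nilmanifold of complex dimension $n$ whose invariant complex structure is not nilpotent. For even $n\ge8$ it can be chosen hypersymplectic.
\end{mainthm}

The bound $n\ge6$ in Theorem~\ref{D} is optimal by \cite{LU2}. Theorems~\ref{A} and~\ref{B} place the least complex dimension of a pseudo-K\"ahler complex nilmanifold with $b_1=2$ between $7$ and $27$. We do not determine it, and we do not address the bound on the nilpotency step.

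\subsection*{Standard facts}
We use the following.
\begin{enumerate}
\item A nilpotent Lie algebra with a rational form gives a nilmanifold \cite{Mal}, and $b_1(M)=\dim\fg/[\fg,\fg]$ \cite{Nom}. This number is the minimal number of generators of $\fg$.
\item A nilpotent Lie algebra with a complex structure has a non-zero closed $(1,0)$-form \cite{Sal}.
\item If a complex nilmanifold has a pseudo-K\"ahler or a complex symplectic structure, then it has an invariant one (\cite[Proposition 2.1]{LU1}, \cite[Proposition 6.1]{BFLM}).
\end{enumerate}
A $2$-form $F$ on $\fg$ is closed if $\sum_{\rm cyc}F([u,v],w)=0$. A complex structure on $\fg$ is the same as a subalgebra $\fq\subset\fg_\C$ with $\fg_\C=\fq\oplus\bar\fq$. A real $2$-form has type $(1,1)$ exactly when it vanishes on $\fq\times\fq$.

\section{Proof of Theorem \ref{A}}

We first build a $20$-dimensional symplectic Lie algebra $\fk$. We then take the Lie algebra generated by two loops in $\fk$ and divide by the radical of the averaged form. The quotient is symplectic, has two generators, and carries a circle action. The complex structure comes from the positive weight spaces of this action, as in Samelson's construction on compact groups \cite{Sam}.

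\subsection{A symplectic Lie algebra of dimension 20}
Let $U$ be a real vector space with basis $m_1,\dots,m_9$ and dual basis $\mu^1,\dots,\mu^9$. Symbols $m_j,\mu^j$ with other indices mean $0$. Put
\[
Xm_j=m_{j+1},\qquad Dm_j=j\,m_j,\qquad\text{so that}\quad DX=XD+X .
\]
Let $\Gamma$ be the symmetric trilinear form on $U$ whose values $\Gamma_{jkl}=\Gamma(m_j,m_k,m_l)$ vanish unless $j+k+l=15$, and are otherwise
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccc}
jkl&159&168&177&249&258&267&339&348&357&366&447&456&555\\ \hline
\Gamma_{jkl}&-14&35&-45&14&-21&10&-14&7&11&-20&-18&9&-18
\end{array}
\]
This is the classical cubic invariant of binary octics. We need only the identity
\begin{equation}\label{inv}
\Gamma(Xu,v,w)+\Gamma(u,Xv,w)+\Gamma(u,v,Xw)=0 .
\end{equation}
It must be checked on the twelve index triples with sum $14$, where the left side is
\[
\begin{array}{lll}
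149:\ 14-14, & 158:\ -21+35-14, & 167:\ 10-45+35,\\
239:\ -14+14, & 248:\ 7-21+14, & 257:\ 11+10-21,\\
266:\ -20+10+10, & 338:\ 7+7-14, & 347:\ -18+11+7,\\
356:\ 9-20+11, & 446:\ 9+9-18, & 455:\ -18+9+9 .
\end{array}
\]
Define
\[
c(u,v,w)=\Gamma(Xu,Dv,w)-\Gamma(Du,Xv,w).
\]
This is skew in $u,v$, and
\begin{gather}
c(Xu,v,w)+c(u,Xv,w)+c(u,v,Xw)=0,\label{c1}\\
\sum_{\rm cyc}c(u,v,Xw)=0,\qquad \sum_{\rm cyc}c(u,v,Dw)=0.\label{c2}
\end{gather}
Indeed, by \eqref{inv} and $DX=XD+X$, the two terms of $c$ contribute $\Gamma(Xu,Xv,w)$ and $-\Gamma(Xu,Xv,w)$ to \eqref{c1}. The identities \eqref{c2} follow from the symmetry of $\Gamma$.

On $\fk=\R x\oplus U\oplus U^*\oplus\R z$ define, for $u,v\in U$ and $\xi\in U^*$,
\begin{gather*}
[x,u]=Xu,\qquad [x,\xi]=-\xi\circ X,\qquad [u,v]=c(u,v,\cdot)\in U^*,\qquad [u,\xi]=\xi(Xu)\,z,\\
\sigma(\xi,u)=\xi(Du),\qquad \sigma(z,x)=1 .
\end{gather*}
All brackets and values of $\sigma$ not determined from these by skew-symmetry are zero. This is a twisted cotangent, or Lagrangian, extension in the sense of \cite{BC}.

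\begin{lemma}
$\fk$ is a Lie algebra and $\sigma$ is a symplectic form on it.
\end{lemma}

\begin{proof}
The non-trivial cases of the Jacobi identity are $(x,u,v)$, $(u,v,w)$ and $(x,u,\xi)$. The first is \eqref{c1}, the second is the first identity of \eqref{c2}, and the third reads $\xi(X^2u)-\xi(X^2u)=0$. The non-trivial cases of $d\sigma=0$ are $(u,v,w)$ and $(x,u,\xi)$. The first is the second identity of \eqref{c2}, and the second reads $-\xi(DXu)+\xi(Xu)+\xi(XDu)=0$. The form is non-degenerate because $D$ is invertible.
\end{proof}

The algebra is graded by $\deg x=1$, $\deg m_j=j$, $\deg\mu^j=14-j$ and $\deg z=13$. Let $\fk_j$ be the part of degree $j$ of $\fk_\C$. Then
\[
\fk_1=\spn(x,m_1),\qquad \fk_j=\spn(m_j,\mu^{14-j})\quad(2\le j\le12),\qquad \fk_{13}=\spn(\mu^1,z).
\]
So $\dim\fk_j=1$ for $j=2,3,4,10,11,12$, and $\dim\fk_j=2$ for $5\le j\le9$. The form $\sigma$ pairs $\fk_j$ perfectly with $\fk_{14-j}$, and trivially with the other pieces.

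\subsection{A two-generated loop algebra}
Put $a=x+im_1$ and $b=\bar a$. From the definitions,
\begin{equation}\label{ada}
[a,m_j]=m_{j+1}+i\gamma_j\mu^{13-j},\qquad [a,\mu^k]=-\mu^{k-1}+i\delta_{k2}\,z\qquad(1\le j,k\le 9),
\end{equation}
where $\gamma_j=j\,\Gamma_{2,j,13-j}-\Gamma_{1,j+1,13-j}$. Thus $\gamma_j=0$ for $j\le3$, and
\[
(\gamma_4,\dots,\gamma_9)=(70,\,-140,\,105,\,35,\,-154,\,126).
\]
Let $a_j=(\ad a)^{j-2}m_2$ for $j\ge2$. For $j\le 10$ we have $a_j=m_j+i\lambda_j\mu^{14-j}$, where $\lambda_2=0$ and $\lambda_{j+1}=\gamma_j-\lambda_j$. This gives $\lambda_3=\lambda_4=0$ and
\[
(\lambda_5,\dots,\lambda_{10})=(70,\,-210,\,315,\,-280,\,126,\,0).
\]
Hence
\begin{equation}\label{chain}
\begin{gathered}
a_j=0\quad(j\ge10),\qquad \sigma(a_7,\bar a_7)=14i\lambda_7\ne0,\\
\sigma(a_5,a_9)=i(9\lambda_5-5\lambda_9)=0,\qquad \sigma(a_6,a_8)=i(8\lambda_6-6\lambda_8)=0 .
\end{gathered}
\end{equation}
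We also record
\begin{equation}\label{top}
\sigma([a,\mu^2],a)=\sigma(-\mu^1+iz,\;x+im_1)=-i+i=0 .
\end{equation}

Give the loop algebra $\fk_\C\otimes\C[\theta,\theta^{-1}]$ the conjugation $\overline{k\theta^l}=\bar k\theta^{-l}$ and the closed real $2$-form
\[
F(k\theta^l,k'\theta^{l'})=\delta_{l+l',0}\;\sigma(k,k').
\]
Let $\fs$ be the subalgebra generated by $A=a\theta$ and $\bar A=b\theta^{-1}$. Then
\[
\fs=\bigoplus_{p,q}S_{p,q}\,\theta^{p-q},
\]
where $S_{p,q}\subseteq\fk_{p+q}$ is spanned by the brackets of $p$ letters $a$ and $q$ letters $b$. In particular $\fs$ is finite-dimensional and nilpotent, and $S_{q,p}=\overline{S_{p,q}}$.

\begin{lemma}\label{S}
We have $S_{1,0}=\C a$, $S_{p,0}=0$ for $p\ne1$, and $S_{p,1}=\C a_{p+1}$ for $p\ge1$. Moreover $S_{p,q}=\fk_{p+q}$ if $p,q\ge2$ and $p+q\le12$, and also if $\{p,q\}=\{6,7\}$.
\end{lemma}

\begin{proof}
We have $[a,b]=-2im_2$, and $S_{p,q}=[a,S_{p-1,q}]+[b,S_{p,q-1}]$ for $p+q\geq2$. This gives the first sentence and $S_{2,2}=S_{3,1}=\fk_4$. Next, $S_{3,2}$ and $S_{2,3}$ contain $m_5\pm70i\mu^9$, so they equal $\fk_5$. By \eqref{ada}, each of $\ad a$ and $\ad b$ maps $\fk_j$ onto $\fk_{j+1}$ for $5\le j\le11$, so induction covers $p+q\le12$. Finally, $S_{6,7}$ and $S_{7,6}$ contain $-\mu^1\pm iz$.
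\end{proof}

The radical of a closed $2$-form is always a subalgebra. The key point is that here it is an ideal.

\begin{lemma}\label{rad}
The radical $\fr$ of $F|_\fs$ is an ideal of $\fs$ of codimension $54$.
\end{lemma}

\begin{proof}
The form $F$ pairs bidegree $(p,q)$ only with bidegree $(7-p,7-q)$. Hence $\fr=\bigoplus R_{p,q}\theta^{p-q}$, where
\[
R_{p,q}=S_{p,q}\cap(S_{7-p,7-q})^{\perp_\sigma},\qquad R_{q,p}=\overline{R_{p,q}} .
\]
For $p\le q$, Lemma~\ref{S} and \eqref{chain} give the following.
\begin{itemize}
\item If $q\le5$, then $R_{p,q}=0$, because $S_{p,q}=0$ or $S_{7-p,7-q}=\fk_{14-p-q}$.
\item $R_{0,6}=0$, and $R_{1,6}=0$ because $\sigma(a_7,\bar a_7)\ne0$.
\item $R_{2,6}=\fk_8\cap a_6^\perp=\C a_8$ and $R_{3,6}=\fk_9\cap a_5^\perp=\C a_9$.
\item $R_{p,6}=0$ for $p=4,5,6$, because $S_{7-p,1}=\fk_{8-p}$.
\item $R_{6,7}=\fk_{13}\cap a^\perp$.
\item $R_{p,q}=S_{p,q}$ for all other pairs with $q\ge7$, because $S_{7-p,7-q}=0$.
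\end{itemize}
Call $(p,q)$ \emph{outer} if $\max(p,q)\ge7$ and $\{p,q\}\ne\{6,7\}$. For outer pairs $R_{p,q}=S_{p,q}$.

Since $\fr=\bar\fr$ and $A,\bar A$ generate $\fs$, it suffices to check that $[a,R_{p,q}]\subseteq R_{p+1,q}$ for all $p,q$. This is automatic if $R_{p,q}=0$ or if $(p+1,q)$ is outer. By the list and its conjugate, the remaining pairs are $(2,6)$, $(3,6)$ and $(5,7)$. For the first two, $[a,a_8]=a_9$ and $[a,a_9]=0$. For the third, $R_{5,7}=\C\mu^2$, and $[a,\mu^2]\in a^\perp$ by \eqref{top}. So $\fr$ is an ideal.

The quotient $S_{p,q}/R_{p,q}$ has dimension $1$ at $(1,0)$, $(0,1)$, $(6,7)$, $(7,6)$, $(2,2)$, $(5,5)$, and at the $20$ boundary points of the square $[1,6]^2$. It has dimension $2$ at the other $14$ points of the square and vanishes elsewhere. The total is $6+20+28=54$.
\end{proof}

Let $\fg$ be the set of real points of $\fs/\fr$. It is a real nilpotent Lie algebra of dimension $54$, and $F$ induces a symplectic form on it. It is generated by its two-dimensional part of degree $1$ and has top degree $13$. So $\fg$ is $13$-step and $\dim\fg/[\fg,\fg]=2$.

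Writing $\theta=e^{i\tau}$, the two real generators are the loops
\[
\operatorname{Re}A=x\cos\tau-m_1\sin\tau,\qquad \operatorname{Im}A=x\sin\tau+m_1\cos\tau .
\]
They lie in $\fk_\Q\otimes\Q[\cos\tau,\sin\tau]$, where $\fk_\Q$ is the rational span of our basis. The form $F$ takes rational values there. Hence $\fs$ and $\fr$ are defined over $\Q$, and $\fg$ has a rational form.

\subsection{The complex structure}
Decompose $\fg_\C=\bigoplus_l\fg_l$ according to the exponent $l=p-q$ of $\theta$. Then $[\fg_l,\fg_{l'}]\subseteq\fg_{l+l'}$ and $\bar\fg_l=\fg_{-l}$. Also $F(\fg_l,\fg_{l'})=0$ unless $l+l'=0$. For $1\le p\le6$ we have $S_{p,p}=\fk_{2p}$ and $R_{p,p}=0$. Therefore
\[
\fg_0=E\oplus E^*,\qquad E=\spn(m_2,m_4,m_6,m_8),\quad E^*=\spn(\mu^2,\mu^4,\mu^6,\mu^8),
\]
with the bracket, conjugation and form of $\fk_\C$. The subspace $E^*$ is central in $\fg_0$. Put
\[
\ell_1=m_2+4i\,m_6,\quad \ell_2=m_4+3i\,m_8,\quad L=\spn(\ell_1,\ell_2),\quad L^\circ=\{\xi\in E^*:\xi(DL)=0\}.
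\]
Since $E=L\oplus\bar L$, we have $E^*=L^\circ\oplus\overline{L^\circ}$. So $\fq_0=L\oplus L^\circ$ is isotropic and $\fg_0=\fq_0\oplus\bar\fq_0$. The table gives
\begin{align*}
[m_2,m_4]&=(4\Gamma_{348}-2\Gamma_{258})\mu^8=70\mu^8, &
[m_2,m_8]&=(8\Gamma_{348}-2\Gamma_{249})\mu^4=28\mu^4,\\
[m_4,m_6]&=(6\Gamma_{456}-4\Gamma_{447})\mu^4=126\mu^4, & [m_6,m_8]&=0 .
\end{align*}
Hence $[\ell_1,\ell_2]=70\mu^8-420i\,\mu^4$. This vanishes on $D\ell_1=2m_2+24i\,m_6$ and on $D\ell_2=4m_4+24i\,m_8$. So $[\ell_1,\ell_2]\in L^\circ$, and $\fq_0$ is a subalgebra.

It follows that $\fq=\fq_0\oplus\bigoplus_{l>0}\fg_l$ is an $F$-isotropic subalgebra with $\fg_\C=\fq\oplus\bar\fq$. It defines a complex structure for which $F$ has type $(1,1)$. By standard fact (1), we obtain a pseudo-K\"ahler complex nilmanifold with $n=27$ and $b_1=2$. This proves Theorem~\ref{A}.\qed

\section{Algebras with two generators, and proof of Theorem \ref{Cthm}}\label{two}

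In this section and the next, $\fg$ is a nilpotent Lie algebra of dimension $2n\ge4$ with a complex structure $J$ and with $\dim\fg/[\fg,\fg]=2$. Write $C^1\fg=\fg$ and $C^{k+1}\fg=[\fg,C^k\fg]$. Let $\alpha\neq0$ be a closed $(1,0)$-form. Then $C^2\fg=\fg\cap\ker\alpha$ is $J$-invariant. Since $C^3\fg$ has codimension one in $C^2\fg$, it has odd dimension. Therefore
\begin{equation}\label{C3}
C^3\fg\ne0,\qquad C^3\fg+JC^3\fg=C^2\fg .
\end{equation}
The centre $\fz$ lies in $C^2\fg$, since $\fg$ has two generators and is not abelian.

\begin{lemma}\label{centre}
Let $F$ be a symplectic form on $\fg$ with $F(J\cdot,J\cdot)=\pm F$. Then $\fz=(C^2\fg)^\perp$. In particular, $\fz$ is a $J$-invariant plane.
\end{lemma}

\begin{proof}
The plane $(C^2\fg)^\perp$ is $J$-invariant, and it contains $\fz$ because $F$ is closed. Take $0\ne Z\in\fz$. We must show that $\Delta=\ad(JZ)$ vanishes.

Since $Z$ is central, integrability gives $\Delta J=J\Delta$. Since $JZ\perp C^2\fg$, closedness gives $F(\Delta u,v)+F(u,\Delta v)=0$. So $\operatorname{im}\Delta=(\ker\Delta)^\perp$.

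If $\ker\Delta\subseteq C^2\fg$, then $JZ\in\operatorname{im}\Delta$. That is, $[JZ,v]=JZ$ for some $v$, which contradicts nilpotency. So $\ker\Delta$ contains some $v\notin C^2\fg$, and also $Jv$. These two elements generate $\fg$, so the derivation $\Delta$ is zero.
\end{proof}

Let $t$ be the step of $\fp=\fg/\fz$. Thus $C^t\fg\not\subseteq\fz$ and $C^{t+1}\fg\subseteq\fz$, and $t\ge2$ by \eqref{C3}. We abbreviate $[e_1,[e_2,\dots,[e_k,p]\dots]]$ to $e_1e_2\cdots e_k\,p$.

Let $r$ be a Lie polynomial of degree $j\ge2$ in elements of $\fg$. Expand it in non-commuting monomials as $r=\sum r_{e_1\dots e_j}e_1\cdots e_j$. For every closed $2$-form $F$ and every $p\in\fg$,
\begin{equation}\label{word}
F(r,p)=\sum r_{e_1\dots e_j}\,F(e_1,\;e_2\cdots e_j\,p).
\end{equation}
To see this, apply $\ad r=\sum r_{e_1\dots e_j}\ad e_1\cdots\ad e_j$ to $p$ in the central extension of $\fg$ defined by $F$, and take the central component. If $p\in C^k\fg$ and $j+k>t+2$, then $e_3\cdots e_j\,p$ is central. Hence
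\begin{equation}\label{orth}
F(C^j\fg,C^k\fg)=0\qquad\text{if } j\ge2 \text{ and } j+k>t+2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Cthm}]
A nilmanifold of dimension at least two has $b_1\ge2$, so suppose that $b_1=2$.

Let $\Omega$ be an invariant complex symplectic form. Put $F=\operatorname{Re}\Omega$ and take $\zeta\in C^t\fg\setminus\fz$. Both $F$ and $F(J\cdot,\cdot)=-\operatorname{Im}\Omega$ are closed. By \eqref{orth}, $\zeta$ is $F$-orthogonal to $C^3\fg+JC^3\fg=C^2\fg$. Lemma~\ref{centre} then gives $\zeta\in\fz$, a contradiction.

Now let $\omega$ be the fundamental form of a strongly Gauduchon metric, so that $\partial\omega^{n-1}=\bar\partial\gamma$ for some $(n,n-2)$-form $\gamma$. A real $1$-form on $\fg$ that vanishes on $C^3\fg$ but not on $C^2\fg$ has as differential a non-zero multiple of $i\alpha\wedge\bar\alpha$. So $i\alpha\wedge\bar\alpha=d(\beta+\bar\beta)$ for some $(1,0)$-form $\beta$, and $\bar\partial\bar\beta=0$ by type. Stokes' theorem gives the contradiction
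\[
0<\int_M i\alpha\wedge\bar\alpha\wedge\omega^{n-1}=2\operatorname{Re}\int_M\bar\beta\wedge\partial\omega^{n-1}=2\operatorname{Re}\int_M\bar\beta\wedge\bar\partial\gamma=0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{B}}

Keep the notation of Section~\ref{two}, and let $F$ be a pseudo-K\"ahler form on $(\fg,J)$. We must show that $n\ge7$. By Lemma~\ref{centre}, $\fp$ has dimension $2n-2$ and inherits a complex structure $\fp_\C=\fq\oplus\bar\fq$. Moreover $F$ induces a non-degenerate form on $C^2\fp$.

\subsection{The graded algebra}
Let $P=\bigoplus_{j=1}^tP_j$, with $P_j=(C^j\fp/C^{j+1}\fp)\otimes\C$, and put $d_j=\dim P_j$. The graded Lie algebra $P$ is generated by $P_1$. Let $Q_j\subseteq P_j$ be the image of $\fq\cap C^j\fp_\C$. Then $Q=\bigoplus Q_j$ is a subalgebra of dimension $n-1$. By \eqref{orth}, $F$ induces real skew pairings
\[
\langle\,,\rangle:P_j\times P_k\to\C\qquad(j,k\ge2,\ j+k=t+2),
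\]
and these vanish on $Q_j\times Q_k$.

Since $C^2\fp$ is $J$-invariant, $Q_1=\C a$, where $a$ and $b=\bar a$ form a basis of $P_1$. For the same reason $Q_2+\bar Q_2=P_2$. So $Q_2=\bar Q_2=P_2=\C y$, where $y=[a,b]$.

By \eqref{orth}, $C^t\fp$ is orthogonal to the hyperplane $C^3\fp$ of $C^2\fp$. Hence $d_t=1$ and $\langle y,P_t\rangle\ne0$. Since $\fq$ contains no non-zero real vector,
\begin{equation}\label{Qt}
Q_t=\bar Q_t=0 .
\end{equation}
In particular $t\ge3$. We will use several times that
\begin{equation}\label{nz}
aP_j\ne0\qquad(1\le j<t).
\end{equation}
Indeed, otherwise conjugation gives $bP_j=0$, and so $P_{j+1}=0$.

The next lemma is known \cite{Mil}; we include a proof.

\begin{lemma}\label{d3}
$d_3=2$.
\end{lemma}

\begin{proof}
The space $P_3$ is spanned by $ay$ and $by$. Suppose $d_3=1$. Then $by$ spans $P_3$, by the conjugate of \eqref{nz}. The ideal $\fn=\bar\fq+C^2\fp_\C$ therefore satisfies $C^3\fp_\C\subseteq[\fn,\fn]+C^4\fp_\C$. By iteration, $C^3\fp_\C\subseteq[\fn,\fn]$. As $\bar Q_2=P_2$, we get $\fn=\bar\fq+[\fn,\fn]$. Since $\fn$ is nilpotent and $\bar\fq$ is a subalgebra, $\fn=\bar\fq$. This contradicts \eqref{Qt}.
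\end{proof}

Fix $\zeta\in C^t\fg\setminus\fz$, and let $\varphi:P_t\to\C$ be the linear form with value $1$ on the class of $\zeta$. The formula $B(e,e')=F(e,[e',\zeta])$ defines a real bilinear form on $P_1$, because $[\fg,\zeta]\subseteq\fz$ and $[C^2\fg,\zeta]=0$. Let $r$ be a Lie polynomial of degree $j$ in elements of $P_1$, with $2\le j\le t$, and let $p\in P_{t+2-j}$. Then \eqref{word} becomes
\begin{equation}\label{pair}
\langle r,p\rangle=\sum r_{e_1\dots e_j}\,B(e_1,e_2)\,\varphi(e_3\cdots e_j\,p).
\end{equation}
In particular $\langle y,p\rangle=\kappa\,\varphi(p)$, where $\kappa=B(a,b)-B(b,a)$. So $\kappa\ne0$.

Let $N=\bigoplus N_j$ be the ideal $[P_{\ge2},P_{\ge2}]$.

\begin{lemma}\label{meta}
$N_t\ne0$.
\end{lemma}

\begin{proof}
Suppose $N_t=0$, and put $k=t-2\geq 1$. Then $\psi(e_1\cdots e_k)=\varphi(e_1\cdots e_k\,y)$ is symmetric in the $e_j$. It defines a non-zero linear form on $\Sym^kP_1$. By \eqref{Qt}, $\psi(a^k)=0$.

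Define $Ke=\kappa^{-1}\big(B(e,b)\,a-B(e,a)\,b\big)$. This endomorphism of $P_1$ has trace $1$, and it is real because $\bar\kappa=-\kappa$. Extend it to $\Sym^kP_1$ as a derivation. For $e\in P_1$, apply \eqref{pair} with $p=y$ and
\[
r=(\ad e)^k[a,b]=\sum_{j=0}^k(-1)^j\binom kj\,e^{k-j}(ab-ba)\,e^j .
\]
The terms with $j\le k-2$ contribute multiples of $\varphi(e^{k-j-2}[y,e^jy])$, which is zero. The terms $j=k$ and $j=k-1$ give
\[
\langle r,y\rangle=(-1)^k\kappa\,\big(\psi(e^k)+\psi(K(e^k))\big).
\]
On the other hand, $\langle r,y\rangle=-\langle y,r\rangle=-\kappa\,\psi(e^k)$. The powers $e^k$ span $\Sym^kP_1$, so
\[
\psi\circ K=-\big(1+(-1)^k\big)\psi .
\]
Thus $K$ has a real eigenvalue $\le0$ on $\Sym^kP_1$.

Let $\kappa_1,\kappa_2$ be the eigenvalues of $K$ on $P_1$. Its eigenvalues on $\Sym^kP_1$ are $j\kappa_1+(k-j)\kappa_2$ for $0\le j\le k$. If $\kappa_1,\kappa_2$ were equal or non-real, all of these would have real part $k/2>0$. So $\kappa_1,\kappa_2$ are real and distinct. Then $K$ has a real eigenbasis $f_1,f_2$, and its spectrum on $\Sym^kP_1$ is simple. Hence $\psi$ is non-zero on exactly one monomial $f_1^jf_2^{k-j}$.

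Both coordinates of $a$ in the basis $f_1,f_2$ are non-zero, since $a$ and $\bar a$ are independent. Therefore $\psi(a^k)\ne0$, a contradiction.
\end{proof}

Put
\[
u=ay,\quad u'=by,\qquad v=au,\quad w=au'=bu,\quad v'=bu' .
\]
Then $u,v\in Q$ and $u',v'\in\bar Q$. Also $\bar v=-v'$ and $\bar w=-w$. We have $N_j=0$ for $j\le4$, and $N_5$ is spanned by $[y,u]\in Q$ and $[y,u']\in\bar Q$. So Lemma~\ref{meta} and \eqref{Qt} give $t\ge6$. The space $N_6$ is spanned by the four elements
\begin{equation}\label{N6}
\begin{aligned}
a[y,u]&=[y,v], & b[y,u]&=[y,w]-[u,u'],\\
b[y,u']&=[y,v'],\qquad & a[y,u']&=[y,w]+[u,u'].
\end{aligned}
\end{equation}

\begin{lemma}\label{tail}
$d_j\ge2$ for some $j$ with $5\le j<t$.
\end{lemma}

\begin{proof}
Otherwise $\ad a$ is injective on $P_j$ for $5\le j<t$, by \eqref{nz}. Then \eqref{Qt} gives $Q_5=\bar Q_5=0$. Hence $a^3y=0$ and $N_5=0$, and $N_6=0$ by \eqref{N6}. So $a(a^2by)=ba^3y=0$, and injectivity gives $a^2by=0$. But $a^3y$, $a^2by$ and their conjugates span $P_5\ne0$.
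\end{proof}

\subsection{The remaining cases}
Suppose that $n\le6$. Since $d_1+d_2+d_3+d_t=6$, the sum $d_4+\dots+d_{t-1}=2n-8$ is even and at most $4$. By Lemma~\ref{tail} and the inequality $d_5\le2d_4$, we must have $n=6$ and
\[
(d_4,\dots,d_{t-1})\in\{(1,1,2),\ (1,2,1),\ (2,2)\}.
\]

\emph{Case $(1,1,2)$.} Let $v_0$ span $P_4$. Choose a basis $e_1,e_2$ of $P_1$ with $e_2v_0=0$, and put $p=e_1v_0$. Then $e_1p,e_2p$ is a basis of $P_6$, and $[y,v_0]$ is a non-zero multiple of $e_2p$. For every $e\in P_1$ we have $e[y,ey]=[y,e^2y]$. The left side lies in $\C\,ep$ and the right side in $\C\,e_2p$. So $e^2y=0$ whenever $e\notin\C e_2$. These elements span $P_4$, a contradiction.

\smallskip
\emph{Case $(1,2,1)$.} Here $t=7$ and $\ad a$ is injective on $P_6$. So $Q_6=Q_7=0$, and $\dim Q_3+\dim Q_4+\dim Q_5=3$. By \eqref{nz}, $\dim Q_5\le1$. If $Q_4=0$, then \eqref{nz} also gives $\dim Q_3\le1$, which is too small. So $Q_4=P_4=\C v_0$, with $v_0$ real.

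From $Q_6=0$ we get $a^2v_0=b^2v_0=[y,v_0]=0$. Hence $bav_0$ spans $P_6$. But $a(bav_0)=[y,av_0]\in Q_7=0$, which contradicts \eqref{nz}.

\smallskip
\emph{Case $(2,2)$.} Here $t=6$. In the $8$-dimensional symplectic space $C^2\fp$, the subspaces $C^4\fp$ and $C^5\fp$ are orthogonal and have dimensions $5$ and $3$. So $\langle\,,\rangle$ is non-degenerate on $P_4=\spn(v,w,v')$. As non-commutative polynomials,
\begin{align*}
u&=aab-2aba+baa, & v&=aaab-3aaba+3abaa-baaa,\\
w&=2abab-2baba-aabb+bbaa, & v'&=-bbba+3bbab-3babb+abbb .
\end{align*}
Since $Q$ is isotropic and $a[y,u]\in Q_6=0$, formula \eqref{pair} gives
\[
0=\langle u,[y,u]\rangle=B(a,a)\,\varphi(b[y,u]).
\]
If $b[y,u]=0$, then by conjugation all four elements \eqref{N6} vanish, contrary to Lemma~\ref{meta}. So $B(a,a)=B(b,b)=0$. Put $\beta=B(a,b)$, so that $B(b,a)=\bar\beta$ and $\beta-\bar\beta=\kappa\ne0$. For $p\in P_4$, formula \eqref{pair} now reads
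\begin{gather*}
\langle v,p\rangle=(3\beta-\bar\beta)\varphi(aap),\qquad \langle v',p\rangle=(\beta-3\bar\beta)\varphi(bbp),\\
\langle w,p\rangle=2\beta\,\varphi(abp)-2\bar\beta\,\varphi(bap).
\end{gather*}

We have $aaw-abv=a[y,u]=0$ and $abv-bav=[y,v]=0$. Therefore
\[
0=\langle v,w\rangle+\langle w,v\rangle=(5\beta-3\bar\beta)\,\varphi(aaw).
\]
As $\beta\neq0$, this gives $\varphi(aaw)=0$ and $\langle v,w\rangle=0$. By conjugation $\langle v',w\rangle=0$. Non-degeneracy now forces $w=0$.

It follows that $av'=[y,u']$ and $bv=-[y,u]$. By \eqref{N6}, $aav'=bbv=[u,u']$. Hence
\[
0=\langle v,v'\rangle+\langle v',v\rangle=4\kappa\,\varphi([u,u']).
\]
So $\langle v,v'\rangle=0$, and the pairing on $P_4$ is zero. This contradiction proves Theorem~\ref{B}.\qed

\section{Proof of Theorem \ref{D}}

We use the standard cotangent construction for flat torsion-free connections; compare \cite{BD,AD,BFLT}. Let $\fh$ be a nilpotent Lie algebra with a complex structure and a $(1,0)$-coframe $\omega^1,\dots,\omega^m$. Suppose there is a strictly lower triangular matrix $\Theta$ of complex $1$-forms on $\fh$ with
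\begin{equation}\label{flat}
d\omega^j=\sum_k\Theta^j_k\wedge\omega^k,\qquad d\Theta=\Theta\wedge\Theta .
\end{equation}
Adjoin $(1,0)$-forms $\eta_1,\dots,\eta_m$ with $d\eta_k=-\sum_j\Theta^j_k\wedge\eta_j$.

By \eqref{flat}, $d^2\eta_k=0$, so this defines a Lie algebra $\fg$. It is nilpotent because $\fh$ is nilpotent and $\Theta$ is strictly triangular. The $d\eta_k$ have no $(0,2)$-part, so the almost complex structure $J$ is integrable. The form $\Omega=\sum_k\omega^k\wedge\eta_k$ is closed by \eqref{flat}, so it is complex symplectic.

The projection $\fg\to\fh$ commutes with the complex structures. It therefore maps each $\mathfrak a_k(\fg)$ into $\mathfrak a_k(\fh)$. If the centre of $\fh$ is one-dimensional, then all $\mathfrak a_k(\fh)$ vanish, and so $J$ is not nilpotent.

\smallskip
\emph{Complex dimension $6$.} Take the known non-nilpotent structure (see \cite{LU2})
\[
d\omega^1=0,\qquad d\omega^2=\omega^1\wedge(\omega^3+\bar\omega^3),\qquad d\omega^3=i(\omega^1\wedge\bar\omega^2-\omega^2\wedge\bar\omega^1).
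\]
The form $\operatorname{Re}\omega^3$ is closed, so the algebra is nilpotent. Its centre is the line dual to $\operatorname{Im}\omega^3$. Let the non-zero entries of $\Theta$ be
\[
\Theta^2_1=-(\omega^3+\bar\omega^3),\qquad \Theta^3_2=i\bar\omega^1,\qquad \Theta^3_1=-i\bar\omega^2 .
\]
The first two are closed, and $d\Theta^3_1=\Theta^3_2\wedge\Theta^2_1$. So \eqref{flat} holds.

\smallskip
\emph{Complex dimension $8$.} We use a connection modelled on Fried's affine action without translations \cite{Fri}. Write $\omega^k=e^k+if^k$ for $1\le k\le4$. Let the non-zero entries of $\Theta$ be
\[
\Theta^2_1=\Theta^3_2=e^4,\qquad \Theta^4_1=e^3,\qquad\Theta^4_2=-e^2,\qquad\Theta^4_3=e^1 ,
\]
and define $d\omega=\Theta\wedge\omega$. Explicitly, $e^1,f^1,e^4$ are closed, and
\[
d\omega^2=e^4\wedge\omega^1,\qquad d\omega^3=e^4\wedge\omega^2,\qquad df^4=e^3\wedge f^1-e^2\wedge f^2+e^1\wedge f^3 .
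\]
The equation $d\Theta=\Theta\wedge\Theta$ reduces to $de^3=-e^2\wedge e^4$ and $-de^2=e^1\wedge e^4$, which hold. So $d^2=0$ and \eqref{flat} holds. The algebra is nilpotent, and its centre is the line dual to $f^4$.

Here $\Theta$ is real, so $F=\operatorname{Re}\sum_k\omega^k\wedge\bar\eta_k$ is also closed. On each block $(\omega^k,\eta_k)$, the forms $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ and $F$ are the standard hypersymplectic triple of $\R^4$. Being closed, they define a hypersymplectic structure with complex structure $J$.

\smallskip
Both algebras have rational structure constants, so they give nilmanifolds. Products with flat hypersymplectic tori of even complex dimension give all the remaining $n$. These products still project onto $\fh$, so their complex structures are not nilpotent.\qed

\end{document}
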